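\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\def\R{\mathbb{R}}
\def\d{{\,\rm d}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Observability for anomalous diffusions]
{The sharp threshold and cost of observability for anomalous diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine how much dissipation is needed to observe, or equivalently to null control, the equation $\partial_tu+\psi(\sqrt{-\Delta})u=0$ on a compact Riemannian manifold or on $\R^n$. For nondecreasing symbols with a suitable holomorphic extension, including all those given by products of powers and iterated logarithms, the equation is observable from a thick, non-dense set if and only if $\int^\infty\psi(r)^{-1}\d r<\infty$. In particular, the half-heat equation is not null controllable from a non-dense set on any compact manifold, in any time. We also obtain matching upper and lower bounds for the cost in small time. On $\R^n$, the observability inequality is shown to persist under time-dependent drifts and potentials that are analytic in space.
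\end{abstract}

\maketitle

\section{Introduction}

It is known that the heat equation satisfies the observability inequality
\begin{align}\label{obs}
\int_M|u(T,x)|^2\d x\leq K\int_0^T\int_E|u(t,x)|^2\d x\d t
\end{align}
for every $T>0$ and every thick set $E\subset M$, see \cite{LR,AEWZ,BM,EV,WWZZ}. Here and below, $M$ is either $\R^n$ or a smooth compact connected Riemannian manifold, with the Dirichlet or the Neumann condition if $\partial M\neq\emptyset$. A measurable set $E\subset\R^n$ is \emph{thick} if $\inf_x|E\cap(x+[0,\ell]^n)|>0$ for some $\ell>0$. On a compact manifold, we call $E$ thick if $|E|>0$.

Put $\Lambda=\sqrt{-\Delta}$ and $\pi_r=\mathbf 1_{[0,r]}(\Lambda)$. The Lebeau--Robbiano strategy derives \eqref{obs} from the spectral inequality
\begin{align}\label{spec}
\|\pi_rf\|_{L^2(M)}\leq e^{C_Er}\|\pi_rf\|_{L^2(E)},\quad\forall r\geq1,\ \forall f\in L^2(M),
\end{align}
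which holds for every thick set, by \cite{Kov} on $\R^n$ and by \cite{BM} on compact manifolds. The strategy applies to the anomalous diffusion
\begin{align}\label{eq}
\partial_tu+\psi(\Lambda)u=0\quad\text{in }\R^+\times M,\qquad u(0)=u_0\in L^2(M),
\end{align}
provided that $\psi$ grows fast enough to compensate the loss in \eqref{spec}. We write $K(T)\in(0,\infty]$ for the least constant such that \eqref{obs} holds for all solutions of \eqref{eq}. By duality, $K(T)<\infty$ means that \eqref{eq} is null controllable by controls in $L^2((0,T)\times E)$, and $K(T)^{1/2}$ is the cost.

For $\psi(r)=r^s$ with $s>1$, observability holds with $\log K(T)\lesssim T^{-1/(s-1)}$ as $T\to0$, see \cite{MZ,Mi06,Mi10}. Duyckaerts and Miller \cite{DM} refined the strategy so as to reach the symbols
\begin{align}\label{DM}
\psi(r)=r\log r\,(\log\log r)^{b}\quad(r\text{ large}),\qquad\text{with } b>2.
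\end{align}
In the other direction, the M\"untz theorem rules out scalar controls in one dimension when $s\leq1$ \cite{MZ,Mi06}. It says nothing about \eqref{obs}, where a function of $x$ is observed at each time. The failure of \eqref{obs} was proved by Koenig for $s=1$ on the circle \cite{Ko17} and for $s<1$ on flat spaces \cite{Ko20}, and by Lissy for $s=1$ on the line \cite{Li}.

This leaves two questions. Where is the threshold between $\psi(r)=r$ and \eqref{DM}? Does it depend on the geometry of $M$ and $E$, or on $T$? We answer both under the following assumptions.
\begin{description}
\item[(A1) Monotonicity] The function $\psi:[0,\infty)\to[0,\infty)$ is nondecreasing, and $\psi(1)>0$.
\item[(A2) Analyticity] There are $\theta\in(0,\pi)$ and $r_0,L\geq1$ such that $\psi|_{[r_0,\infty)}$ extends continuously and without zeros to
$$
\Sigma=\{re^{i\alpha}: r\geq r_0,\ |\alpha|\leq\theta\}.
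$$
In the interior of $\Sigma$ the extension is holomorphic and $|\xi\psi'(\xi)|\leq L|\psi(\xi)|$. Moreover, at least one of the following holds:
$$
\text{(a)}\ \sup_{r\geq r_0}\re\psi(re^{i\theta})<\infty,\qquad\qquad
\text{(b)}\ \liminf_{r\to\infty}\frac{\psi(r)}{r}=0.
$$
\end{description}

For example, suppose that $\psi(r)=r^s(\log r)^a(\log\log r)^b$ for large $r$. Then $\xi\psi'(\xi)/\psi(\xi)\to s$ as $\xi\to\infty$ in $|\arg\xi|\leq2\pi/3$, and so $\psi(re^{i\alpha})/\psi(r)\to e^{is\alpha}$. Hence {\bf(A2)} holds, with (b) if $s<1$, and with (a) and $\theta=2\pi/(3s)$ if $s\geq1$. The same argument covers further iterated logarithms, sums of such symbols, and the relativistic symbol $\sqrt{1+r^2}-1$.

We set
$$
I(r)=\int_r^\infty\frac{\d\rho}{\psi(\rho)},\quad r\geq1.
$$
When $I(1)<\infty$, we let $N:(0,I(1)]\to[1,\infty)$ be the inverse function of $I$. It is decreasing, and $N(T)\to\infty$ as $T\to0$.

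\begin{theorem}\label{thm-low}
Assume {\bf(A1)} and {\bf(A2)}, and let $E\subset M$ be measurable and not dense.
\begin{itemize}
\item[(i)] If $I(1)=\infty$, then $K(T)=\infty$ for every $T>0$.
\item[(ii)] If $I(1)<\infty$, then there are $C,T_0>0$ such that
\begin{align}\label{low}
K(T)\geq T^{-1}\exp\big\{C^{-1}N(CT)\big\},\quad\forall T\in(0,T_0].
\end{align}
\end{itemize}
\end{theorem}

As far as we know, (i) gives the first failure of \eqref{obs} from a thick set for a symbol with $\psi(r)/r\to\infty$. On a general manifold or domain, it appears to be new even for $\psi(r)=r$. For the heat equation, (ii) goes back to \cite{FCZ,Mi04}.

A single wave packet is not enough to prove (i) when $\psi(r)/r\to\infty$. By \eqref{spec}, a packet of frequency $r$ leaves a fraction $e^{-C_Er}$ of its norm on $E$, and this is much more than the fraction $e^{-T\psi(r)}$ that survives until time $T$. We build instead a solution whose frequency $\rho(t)$ decreases according to $\rho'=-\varepsilon^{-1}\psi(\rho)$. If $I(1)=\infty$, this descent can last arbitrarily long, and the solution stays bounded on $E$ throughout.

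The converse needs no regularity of the symbol.

\begin{theorem}\label{thm-up}
Assume {\bf(A1)} and $I(1)<\infty$, and let $E\subset M$ be thick. Then $K(T)<\infty$ for every $T>0$, and there are $C,T_0>0$ such that
\begin{align}\label{up}
K(T)\leq T^{-1}\exp\big\{CN(T/C)\big\},\quad\forall T\in(0,T_0].
\end{align}
\end{theorem}

Together, the two theorems give the threshold.

\begin{corollary}\label{cor}
Assume {\bf(A1)} and {\bf(A2)}, and let $E\subset M$ be thick and not dense. Then \eqref{eq} is observable from $E$ in some time if and only if it is observable in every time, if and only if
\begin{align}\label{int}
\int_1^\infty\frac{\d r}{\psi(r)}<\infty.
\end{align}
\end{corollary}

Computing $N$ in \eqref{low} and \eqref{up} gives the following table. In particular, the exact range in \eqref{DM} is $b>1$.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c}
$\psi(r)$ for large $r$ & observable iff & cost as $T\to0$\\ \hline
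$r^s$ & $s>1$ & $\log K(T)\sim T^{-1/(s-1)}$\\
$r(\log r)^a$ & $a>1$ & $\log\log K(T)\sim T^{-1/(a-1)}$\\
$r\log r\,(\log\log r)^b$ & $b>1$ & $\log\log\log K(T)\sim T^{-1/(b-1)}$
\end{tabular}
\end{center}

Condition \eqref{int} has a probabilistic meaning. Suppose that $\psi(|\xi|)$ is unbounded and is the exponent of a L\'evy process in $\R^n$. By Kesten's criterion \cite{Ke}, \eqref{int} holds exactly when the process hits a given hyperplane with positive probability.

The hypotheses of Theorem \ref{thm-low} cannot simply be dropped. Weakly dissipative equations can be observable from suitable dense sets \cite{AK}. Remark \ref{rem} shows that (i) is false without {\bf(A2)}.

Finally, \eqref{int} remains sufficient for the equation
\begin{align}\label{eq-lot}
\partial_tu+\psi(\Lambda)u=\sum_{j=1}^na_j(t,x)\partial_{x_j}u+a_0(t,x)u\quad\text{in }\R^+\times\R^n,
\end{align}
which does not commute with the projections $\pi_r$.

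\begin{theorem}\label{thm-lot}
Assume {\bf(A1)} and \eqref{int}, and let $E\subset\R^n$ be thick. Let $a_0,\dots,a_n$ be measurable functions such that, for some $C_0,R_0>0$,
\begin{align}\label{coef}
|\partial_x^\beta a_j(t,x)|\leq C_0\,\beta!\,R_0^{-|\beta|},\quad\forall t>0,\ x\in\R^n,\ \beta\in\mathbb N^n.
\end{align}
Then the conclusions of Theorem \ref{thm-up} hold for \eqref{eq-lot}.
\end{theorem}

For $\psi(r)=r^s$ with $s>1$ and an analytic potential, observability from thick sets is due to Wang and Zhang \cite{WZ}, who also allow a drift when $s=2$. The proof of Theorem \ref{thm-lot} uses their interpolation inequality, and their method of combining it with an analytic bound of fixed radius. We do not claim that \eqref{int} is necessary for \eqref{eq-lot}.

We write $\|\cdot\|$ and $\|\cdot\|_E$ for the norms of $L^2(M)$ and $L^2(E)$. The positive constants $c,C$ may depend on $M,E,\psi,C_0,R_0$, but not on $T$ or on the solution. The notation $X\lesssim Y$ stands for $X\leq CY$, and $X\sim Y$ for $X\lesssim Y\lesssim X$.

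Section 2 contains the construction of concentrated solutions and the proof of Theorem \ref{thm-low}. Section 3 establishes a unique continuation inequality at one time for \eqref{eq} and \eqref{eq-lot}. In Section 4 we deduce Theorems \ref{thm-up} and \ref{thm-lot} from it.

\section{Concentrated solutions}

\subsection{Preliminaries}

In this section we work under the assumptions of Theorem \ref{thm-low}. Since $E$ is not dense, we can fix a ball $B(x_0,2\delta)$ that lies in the interior of $M$ and does not meet $E$. We put $\mathcal B=B(x_0,\delta)$.

\begin{lemma}\label{lem-f}
There is $Q>1$ such that, for every large $\lambda$, some $f_\lambda\in C_c^\infty(\mathcal B)$ satisfies
$$
\|f_\lambda\|=1,\qquad\|\mathbf 1_{[\lambda/Q,\lambda]}(\Lambda)f_\lambda\|\geq\tfrac12.
$$
\end{lemma}
\begin{proof}
Take a nonzero $\chi\in C_c^\infty(\mathcal B)$ supported in a coordinate patch, with $\|\chi\|=1$. For $\omega\geq1$ let $f=\chi e^{i\omega x_1}$. Then $\|\Lambda f\|=\|\nabla f\|\leq C\omega$. An integration by parts in $x_1$ gives
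$$
|\langle f,h\rangle|\leq C\omega^{-1}(\|h\|+\|\Lambda h\|),\quad\forall h\in D(\Lambda).
$$
Taking $h=\pi_{\lambda/Q}f$, we obtain
$$
\|(1-\pi_\lambda)f\|\leq\frac{C\omega}{\lambda},\qquad\|\pi_{\lambda/Q}f\|\leq\frac{C(1+\lambda/Q)}{\omega}.
$$
We may assume $C\geq1$. With $\omega=\lambda/(4C)$ and $Q=32C^2$, both bounds are at most $1/4$ for $\lambda\geq Q$.
\end{proof}

Integrating $\psi'/\psi$ along circles and along the real axis, we see from {\bf(A2)} that
\begin{align}\label{psi-1}
\Big|\log\frac{\psi(re^{i\alpha})}{\psi(r)}\Big|\leq L|\alpha|,\qquad\psi(qr)\leq q^L\psi(r)
\end{align}
for $r\geq r_0$, $|\alpha|\leq\theta$ and $q\geq1$. Let $\alpha_0=\min\{\theta,1/L\}\leq1$. Since $e^{-1}\cos1>1/6$, it follows that
\begin{align}\label{psi-2}
\re\psi(re^{i\alpha})\geq\tfrac16\psi(r),\quad r\geq r_0,\ 0\leq\alpha\leq\alpha_0.
\end{align}

For $\rho\geq r_0$, let $\Gamma_\rho\subset\Sigma$ be the path made of the following four pieces:
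\begin{itemize}
\item[(1)] the circular arc from $r_0$ to $r_0e^{i\theta}$;
\item[(2)] the segment from $r_0e^{i\theta}$ to $\rho e^{i\theta}$;
\item[(3)] the circular arc from $\rho e^{i\theta}$ back to $\rho e^{i\alpha_0}$;
\item[(4)] the ray $\{re^{i\alpha_0}:r\geq\rho\}$.
\end{itemize}
We call a function $G$ \emph{admissible} if it is continuous on $\Sigma$, holomorphic in its interior, real on $[r_0,\infty)$, and satisfies
\begin{align}\label{adm}
|G(\xi)|\leq e^{\delta\im\xi}
\end{align}
on some path $\Gamma_\rho$, and also for $0\leq\arg\xi\leq\alpha_0$ when $|\xi|$ is large enough. To such a function we associate the multiplier
$$
m_G(r)=\frac{r-r_0}{r^3}\,G(r)\quad(r\geq r_0),\qquad m_G(r)=0\quad(0\leq r<r_0).
$$
An admissible function can be very large on a bounded part of the real axis. The next lemma shows that this is not visible from $E$. Its proof uses the finite propagation speed calculus of Cheeger, Gromov and Taylor \cite{CGT}.

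\begin{lemma}\label{lem-leak}
There is $C_1$, depending only on $\theta$ and $\alpha_0$, such that
$$
\|m_G(\Lambda)f\|_E\leq C_1\|f\|
$$
for every admissible $G$ and every $f\in C_c^\infty(\mathcal B)$.
\end{lemma}
\begin{proof}
The function $m_G$ is real and continuous, and it is $O(r^{-2})$ at infinity. So
$$
k(y)=\int_0^\infty m_G(r)\cos(yr)\d r=\re\int_{r_0}^\infty\frac{\xi-r_0}{\xi^3}\,G(\xi)e^{iy\xi}\d\xi
$$
is bounded and continuous. Let $y\geq\delta$. On the arc $\{re^{i\alpha}:0\leq\alpha\leq\alpha_0\}$ the last integrand is $O(r^{-2})$ as $r\to\infty$. By Cauchy's theorem we can move the integral to $\Gamma_\rho$, and \eqref{adm} gives
$$
|k(y)|\leq\int_{\Gamma_\rho}\frac{|\xi-r_0|}{|\xi|^3}\,e^{-(y-\delta)\im\xi}\,|{\rm d}\xi|.
$$
We have $|\xi-r_0|\leq C\im\xi$ on $\Gamma_\rho$. On the first piece this follows from $\alpha\leq C\sin\alpha$ for $0\leq\alpha\leq\theta$. On the other pieces it follows from $\alpha_0\leq\arg\xi\leq\theta$. Therefore
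\begin{align}\label{k}
\int_\delta^\infty|k(y)|\d y\leq\int_{\Gamma_\rho}\frac{|\xi-r_0|}{\im\xi}\,\frac{|{\rm d}\xi|}{|\xi|^3}\leq C(2\pi+1),
\end{align}
whatever the value of $\rho$.

In particular $k$ is integrable. By Fourier inversion and the spectral theorem,
$$
m_G(\Lambda)f=\frac2\pi\int_0^\infty k(y)\cos(y\Lambda)f\d y.
$$
Waves propagate at unit speed, so $\cos(y\Lambda)f$ vanishes on $E$ for $0\leq y\leq\delta$. The lemma now follows from \eqref{k} and $\|\cos(y\Lambda)f\|\leq\|f\|$.
\end{proof}

On the other hand, $(r-r_0)r^{-3}\geq\frac12\lambda^{-2}$ for $2r_0\leq r\leq\lambda$. So Lemma \ref{lem-f} gives, for all large $\lambda$ and all admissible $G$,
\begin{align}\label{signal}
\|m_G(\Lambda)f_\lambda\|\geq\frac1{4\lambda^2}\min_{[\lambda/Q,\lambda]}|G|.
\end{align}

\subsection{Solutions with a fixed frequency}

Under condition (b), a packet at one frequency scale is enough, as in \cite{Ko20}.

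\begin{proposition}\label{prop-b}
If {\rm(b)} holds, then $K(T)=\infty$ for every $T>0$.
\end{proposition}
\begin{proof}
Fix $T$ and put $\kappa=\delta\sin\alpha_0$. For large $\lambda$, let $p=\lfloor\kappa\lambda/(eQ)\rfloor$ and
$$
G_t(\xi)=\frac{(\kappa\xi)^p}{p!}\,e^{-\xi/\lambda}e^{-t\psi(\xi)},\quad0\leq t\leq T.
$$
We check that $G_t$ is admissible, with $\rho=r_0$. On the arc $|\xi|=r_0$ we have $|G_t|\leq1$ for all $t\in[0,T]$ once $p$ is large. On the ray $\arg\xi=\alpha_0$, \eqref{psi-2} gives $|G_t(\xi)|\leq e^{\kappa|\xi|}=e^{\delta\im\xi}$. Finally, the factor $e^{-\xi/\lambda}$ makes $G_t(\xi)$ tend to $0$ as $\xi\to\infty$ in $0\leq\arg\xi\leq\alpha_0$.

The function $u(t)=m_{G_t}(\Lambda)f_\lambda$ solves \eqref{eq}, and $\|u(t)\|_E\leq C_1$ on $[0,T]$ by Lemma \ref{lem-leak}. For $r\in[\lambda/Q,\lambda]$ we have $(\kappa r)^p/p!\geq(\kappa r/p)^p\geq e^p$. Hence, by \eqref{signal},
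$$
\|u(T)\|\geq\frac1{4\lambda^2}\exp\Big\{\frac{\kappa\lambda}{eQ}-2-T\psi(\lambda)\Big\}.
$$
By (b), the right-hand side is unbounded as $\lambda\to\infty$.
\end{proof}

\subsection{Solutions with a decreasing frequency}

We come to the main construction.

\begin{proposition}\label{prop-a}
Suppose that {\rm(a)} holds and that $\psi$ is unbounded. Then there are $\varepsilon,c,B,\lambda_0>0$ such that
\begin{align}\label{main}
TK(T)\geq c\,e^{-2BT}\lambda^{-4}\exp\big\{c\,\psi(\lambda)I(\lambda)\big\}
\end{align}
whenever $\lambda\geq\lambda_0$ and $\varepsilon I(\lambda)>2T$. The value $I(\lambda)=\infty$ is allowed.
\end{proposition}
\begin{proof}
{\bf Step 1. The solution.} Let $B$ be the supremum of $\re\psi$ over the arc $\{r_0e^{i\alpha}:0\leq\alpha\leq\theta\}$ and the ray $\{re^{i\theta}:r\geq r_0\}$. It is finite by (a), and $B\geq\psi(r_0)>0$. Put $\varphi=\psi-B$, and fix $r_1\geq2r_0$ with $\psi(r_1)\geq6B$. By the choice of $B$ and by \eqref{psi-2},
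\begin{align}
&\re\varphi\leq0\quad\text{on the pieces (1) and (2) of every }\Gamma_\rho,\label{sign-1}\\
&\re\varphi(re^{i\alpha})\geq0\quad\text{for }r\geq r_1,\ 0\leq\alpha\leq\alpha_0.\label{sign-2}
\end{align}
For $\varepsilon>0$ and $R>r_1$, define on $\Sigma$
$$
\tau(\xi)=\varepsilon\int_\xi^R\frac{\d\zeta}{\psi(\zeta)},\qquad G_t(\xi)=\exp\big\{(\tau(\xi)-t)\,\varphi(\xi)\big\}.
$$
These functions are well defined, since $\Sigma$ is simply connected and $\psi$ has no zeros there. They are holomorphic in the interior of $\Sigma$ and real on $[r_0,\infty)$. Moreover $e^{-Bt}G_t=e^{-t\psi}G_0$, and $G_0\leq1$ on $[R,\infty)$. Hence
$$
u(t)=e^{-Bt}m_{G_t}(\Lambda)f_\lambda
$$
is a solution of \eqref{eq} with initial datum in $L^2(M)$.

{\bf Step 2. The parameters.} Let $\xi=re^{i\alpha}$ with $r\geq r_0$ and $0\leq\alpha\leq\theta$. By \eqref{psi-1},
$$
|\tau(\xi)-\tau(r)|\leq\frac{\varepsilon e^{\pi L}r\alpha}{\psi(r)},\qquad|\varphi(\xi)|\leq\Big(e^{\pi L}+\frac{B}{\psi(r_0)}\Big)\psi(r).
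$$
The factor $\psi(r)$ cancels in the product of these two bounds, and $r\alpha\leq C\im\xi$. So we can fix $\varepsilon>0$, independently of $R$, such that
\begin{align}\label{key}
\log|G_t(\xi)|\leq\big(\tau(r)-t\big)\re\varphi(\xi)+\delta\im\xi.
\end{align}
Take $\lambda_0\geq Qr_1$ so large that \eqref{signal} holds for $\lambda\geq\lambda_0$. Let $\lambda\geq\lambda_0$ satisfy $\varepsilon I(\lambda)>2T$, and let $R>\lambda$ be so large that $\tau(\lambda)\geq2T$.

{\bf Step 3. The upper bound on $E$.} Fix $t\in[0,T]$. On the real axis $\tau$ is decreasing, with $\tau(r_1)\geq2T$ and $\tau(R)=0$. So there is $\rho\in[r_1,R]$ with $\tau(\rho)=t$. The first term on the right of \eqref{key} is then nonpositive in each of the following three regions.
\begin{itemize}
\item On the pieces (1) and (2) of $\Gamma_\rho$, we have $\tau(r)\geq t$, and \eqref{sign-1} applies.
\item On the piece (3), we have $\tau(r)=t$.
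\item For $r\geq\rho$ and $0\leq\alpha\leq\alpha_0$, which includes the piece (4), we have $\tau(r)\leq t$, and \eqref{sign-2} applies.
\end{itemize}
Thus $G_t$ is admissible. Since the constant in Lemma \ref{lem-leak} does not depend on $\rho$,
\begin{align}\label{small}
\int_0^T\|u(t)\|_E^2\d t\leq C_1^2T.
\end{align}

{\bf Step 4. The lower bound at time $T$.} For $r\in[\lambda/Q,\lambda]$, we have $r\geq r_1$ and, by \eqref{psi-1},
$$
\tau(r)-T\geq\tfrac12\tau(\lambda),\qquad\varphi(r)\geq\tfrac56\psi(r)\geq\tfrac56Q^{-L}\psi(\lambda).
$$
So \eqref{signal} gives
$$
\|u(T)\|\geq\frac{e^{-BT}}{4\lambda^2}\exp\Big\{\frac{5\varepsilon}{12Q^L}\,\psi(\lambda)\int_\lambda^R\frac{\d r}{\psi(r)}\Big\}.
$$
We compare this with \eqref{small} and let $R\to\infty$. This proves \eqref{main}.
\end{proof}

\begin{remark}
Two special cases of the function $e^{\tau\psi}$ are classical. For $\psi(r)=r$ it equals $(R/\xi)^{\varepsilon\xi}$, which is, up to an exponential, the factor in Lindel\"of's summation method \cite{Ha}. For $\psi(r)=r^2$ and $R=\infty$ it equals $e^{\varepsilon\xi}$, which corresponds to the heat kernel with an imaginary centre used in \cite{FCZ}.
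\end{remark}

\begin{proof}[\textbf{Proof of Theorem \ref{thm-low}}]
(i) If (b) holds, we apply Proposition \ref{prop-b}. If (b) fails, then (a) holds and $\psi$ is unbounded. We then apply Proposition \ref{prop-a} with $\lambda=\lambda_0$ and $I(\lambda_0)=\infty$.

(ii) By {\bf(A1)} and $I(1)<\infty$,
\begin{align}\label{super}
\frac r{\psi(r)}\leq2I(r/2)\to0\quad\text{as }r\to\infty.
\end{align}
So (b) fails and Proposition \ref{prop-a} applies. For small $T$, take $\lambda=N(3T/\varepsilon)\geq\lambda_0$. By \eqref{psi-1},
$$
\psi(\lambda)I(\lambda)\geq\frac{\lambda\psi(\lambda)}{\psi(2\lambda)}\geq2^{-L}\lambda.
$$
Since $\lambda\to\infty$ as $T\to0$, the prefactor in \eqref{main} can be absorbed in the exponential. This gives \eqref{low}.
\end{proof}

\section{Quantitative unique continuation at one time}

From now on we assume {\bf(A1)} and \eqref{int}, and $E$ is thick. Note that \eqref{super} still holds. We shall prove that there is $A\geq1$ such that every solution of \eqref{eq} or \eqref{eq-lot} satisfies, for $0\leq t_1\leq t_2\leq1$,
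\begin{align}\label{energy}
\|u(t_2)\|\leq A\|u(t_1)\|
\end{align}
and
\begin{align}\label{uc}
\|u(t_2)\|\leq e^{Ar}\|u(t_2)\|_E+e^{-r}\|u(t_1)\|\quad\text{if }r\geq A\text{ and }t_2-t_1\geq\frac{Ar}{\psi(r)}.
\end{align}

\begin{lemma}\label{lem-free}
Solutions of \eqref{eq} satisfy \eqref{energy} and \eqref{uc} with $A=C_E+2$.
\end{lemma}
\begin{proof}
The semigroup is contractive, which gives \eqref{energy}. By \eqref{spec} and {\bf(A1)},
\begin{align*}
\|u(t_2)\|&\leq e^{C_Er}\|u(t_2)\|_E+(1+e^{C_Er})\|(1-\pi_r)u(t_2)\|\\
&\leq e^{C_Er}\|u(t_2)\|_E+2e^{C_Er-(t_2-t_1)\psi(r)}\|u(t_1)\|.
\end{align*}
Under the conditions in \eqref{uc}, the last coefficient is at most $2e^{-2r}\leq e^{-r}$.
\end{proof}

In the rest of this section $M=\R^n$ and \eqref{coef} holds. We write $P(t)=\sum_ja_j\partial_{x_j}+a_0$ and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$, and we denote by $w(D)$ the Fourier multiplier with symbol $w$.

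\begin{lemma}\label{lem-mult}
Let $\sigma=\min\{1,R_0/8\}$. There is $C_2>0$ such that
$$
\|e^{w(D)}P(t)e^{-w(D)}v\|_{H^{-1/2}}\leq C_2\|v\|_{H^{1/2}}
$$
for all $t>0$ and all bounded $w:\R^n\to\R$ with Lipschitz constant at most $\sigma$.
\end{lemma}
\begin{proof}
Let $a=a_j(t,\cdot)$ and $W(\xi)=e^{w(\xi)}\langle\xi\rangle^{-1/2}$. It is enough to show that
\begin{align}\label{W}
\|W(D)(af)\|\leq C\|W(D)f\|.
\end{align}
By \eqref{coef} and Taylor's formula, $a$ extends holomorphically to $\{|\im z|<R_0\}$, and $|a|\leq2^nC_0$ where $|\im z|\leq R_0/2$. Choose $\chi\in C_c^\infty((-1,1)^n)$ with $\sum_{k\in\mathbb Z^n}\chi(\cdot-k)=1$, and let $\check\chi$ be its inverse Fourier transform. Put
$$
a^{(k)}(x)=\chi(D-k)a(x)=\int_{\R^n}\check\chi(y)e^{ik\cdot y}a(x-y)\d y.
$$
The function $\check\chi$ is entire and decays rapidly in horizontal strips. For $k\neq0$ we shift $y$ to $y+iR_0k/(2|k|)$. This shows that $\|a^{(k)}\|_{L^\infty}\leq Ce^{-R_0|k|/2}$ for all $k$. In particular, $a=\sum_ka^{(k)}$ with uniform convergence.

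Let $\Pi_l$ be the Fourier projection onto $l+[0,1)^n$, for $l\in\mathbb Z^n$. Then $\Pi_l(a^{(k)}\Pi_{l'}f)=0$ unless $|l-l'-k|_\infty\leq2$. Hence
$$
\|\Pi_l(af)\|\leq C\sum_{l'}e^{-R_0|l-l'|/2}\|\Pi_{l'}f\|.
$$
Moreover $W(\xi)\leq Ce^{2\sigma|\xi-\eta|}W(\eta)$ for all $\xi,\eta$, and $2\sigma\leq R_0/4$. Young's inequality on $\mathbb Z^n$ now yields \eqref{W}.
\end{proof}

By \eqref{super}, there is $C_3>0$ such that
\begin{align}\label{absorb}
C_2\langle\xi\rangle\leq\tfrac12\psi(|\xi|)+C_3,\quad\forall\xi\in\R^n.
\end{align}
Thus the form of $\psi(\Lambda)-P(t)$ is bounded on $V=D(\psi(\Lambda)^{1/2})$, and it becomes coercive after adding a constant. By Lions' theorem \cite[Chapter 3]{LM}, for each $u_0\in L^2$ the equation \eqref{eq-lot} has a unique solution in $L^2(0,T;V)\cap H^1(0,T;V')\subset C([0,T];L^2)$.

The next estimate uses a time-dependent exponential weight, as in \cite{FT}. We truncate the weight, so that only the value of $\psi$ at one frequency enters.

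\begin{proposition}\label{prop-ana}
Let $u$ solve \eqref{eq-lot} and let $0\leq t_1<t_2$. Then
\begin{align}\label{growth}
\|u(t_2)\|\leq e^{C_3(t_2-t_1)}\|u(t_1)\|.
\end{align}
If moreover $t_2\leq1$, $r,H\geq1$ and $(t_2-t_1)\psi(r)\geq2Hr$, then
\begin{align}\label{ana}
\|e^{\sigma\min\{\Lambda,Hr\}}u(t_2)\|\leq e^{C_3+r}\|u(t_1)\|.
\end{align}
\end{proposition}
\begin{proof}
Let $w(t,\xi)=\frac{t-t_1}{t_2-t_1}\,\sigma\min\{|\xi|,Hr\}$ and $v(t)=e^{w(t,D)}u(t)$ for $t\in[t_1,t_2]$. Since $w$ and $\partial_tw$ are bounded, $v$ lies in the same class as $u$. With the unitary Fourier transform, Lemma \ref{lem-mult} and \eqref{absorb} give
$$
\frac12\frac{{\rm d}}{{\rm d}t}\|v\|^2\leq\int_{\R^n}\Big(\partial_tw-\tfrac12\psi(|\xi|)+C_3\Big)|\widehat v|^2\d\xi.
$$
For $|\xi|\leq r$ we have $\partial_tw\leq r/(t_2-t_1)$. For $|\xi|>r$ we have
$$
\partial_tw\leq\frac{Hr}{t_2-t_1}\leq\tfrac12\psi(r)\leq\tfrac12\psi(|\xi|).
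$$
Gronwall's lemma yields \eqref{ana}. The same computation with $w=0$ yields \eqref{growth}.
\end{proof}

The radius $\sigma$ may be much smaller than $C_E$, so \eqref{ana} cannot absorb the loss in \eqref{spec}. We use instead the following interpolation inequality.

\begin{lemma}[{\cite[Corollary 3.6 and Lemma 2.1]{WZ}}]\label{lem-WZ}
Let $E\subset\R^n$ be thick and $\sigma>0$. There are $C>0$ and $\gamma\in(0,1)$ such that
$$
\|f\|\leq C\|f\|_E^{\gamma}\,\|e^{\sigma\Lambda}f\|^{1-\gamma},\quad\forall f\in D(e^{\sigma\Lambda}).
$$
\end{lemma}

\begin{corollary}\label{cor-lot}
Solutions of \eqref{eq-lot} satisfy \eqref{energy} and \eqref{uc} for some $A\geq1$.
\end{corollary}
\begin{proof}
The bound \eqref{energy} follows from \eqref{growth}. Let $\nu=(1-\gamma)/\gamma$. By Lemma \ref{lem-WZ} and Young's inequality,
\begin{align}\label{young}
\|f\|\leq Ce^{3\nu r}\|f\|_E+e^{-3r}\|e^{\sigma\Lambda}f\|,\quad\forall r\geq1.
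\end{align}
Put $H=(3\nu+3)/\sigma$, and suppose that $(t_2-t_1)\psi(r)\geq2Hr$. By \eqref{ana}, the function $f=\pi_{Hr}u(t_2)$ satisfies
$$
\|e^{\sigma\Lambda}f\|\leq Ce^{r}\|u(t_1)\|,\qquad\|u(t_2)-f\|\leq Ce^{-(3\nu+2)r}\|u(t_1)\|.
$$
We insert these bounds in \eqref{young} and use $\|f\|_E\leq\|u(t_2)\|_E+\|u(t_2)-f\|$. This gives
$$
\|u(t_2)\|\leq Ce^{3\nu r}\|u(t_2)\|_E+Ce^{-2r}\|u(t_1)\|,
$$
which implies \eqref{uc} if $A$ is large enough.
\end{proof}

\section{Observability inequalities for anomalous diffusions}

We pass from \eqref{uc} to observability by the telescoping method of \cite{Mi10,PW}. The frequencies, rather than the times, are chosen in geometric progression. The total time needed is then a Riemann sum for the integral \eqref{int}.

\begin{proposition}\label{prop-tel}
Let $A\geq1$. There are $C,T_0>0$, depending only on $A$ and $\psi$, such that every $u\in C([0,1];L^2(M))$ satisfying \eqref{energy} and \eqref{uc} obeys
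$$
\|u(T)\|^2\leq T^{-1}e^{CN(T/C)}\int_0^T\|u(t)\|_E^2\d t,\quad\forall T\in(0,T_0].
$$
\end{proposition}
\begin{proof}
Set
$$
q=1+\frac1{2(A+1)},\qquad c=\frac{q-1}{4Aq},\qquad\lambda_k=q^{k+1}N(cT)\quad(k\geq0).
$$
We have $\lambda_k\geq(1+k(q-1))N(cT)$, and $N(cT)\to\infty$ as $T\to0$. So there is $T_0\in(0,1]$ such that, for $T\leq T_0$,
\begin{align}\label{large}
\lambda_k\geq A\quad\text{and}\quad2^{k+3}A\leq e^{\lambda_k/2},\quad\forall k\geq0.
\end{align}
Define
$$
\delta_k=\frac{A\lambda_k}{\psi(\lambda_k)}+\frac T{2^{k+3}},\qquad T_{(0)}=T,\qquad T_{(k+1)}=T_{(k)}-2\delta_k.
$$
Since $\psi$ is nondecreasing,
$$
\sum_{k\geq0}\frac{A\lambda_k}{\psi(\lambda_k)}\leq\frac{Aq}{q-1}\sum_{k\geq0}\int_{\lambda_k/q}^{\lambda_k}\frac{\d r}{\psi(r)}=\frac{Aq}{q-1}\,I(N(cT))=\frac T4.
$$
Hence $2\sum_k\delta_k\leq T$, and all the times $T_{(k)}$ are positive.

Write $y_k=\|u(T_{(k)})\|$. For $t\in[T_{(k)}-\delta_k,T_{(k)}]$ we have $t-T_{(k+1)}\geq\delta_k$. So \eqref{energy} and \eqref{uc} give
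$$
y_k\leq A\|u(t)\|\leq Ae^{A\lambda_k}\|u(t)\|_E+Ae^{-\lambda_k}y_{k+1}.
$$
We average in $t$, and use $\delta_k\geq2^{-k-3}T$ and \eqref{large}, to obtain
$$
y_k\leq\frac{e^{(A+1)\lambda_k}}{T}\int_{T_{(k+1)}}^{T_{(k)}}\|u(t)\|_E\d t+e^{-\lambda_k/2}y_{k+1}.
$$
By the choice of $q$, we have $(A+1)\lambda_k+\lambda_k/2=(A+1)\lambda_{k+1}$. Therefore
$$
e^{-(A+1)\lambda_k}y_k-e^{-(A+1)\lambda_{k+1}}y_{k+1}\leq\frac1T\int_{T_{(k+1)}}^{T_{(k)}}\|u(t)\|_E\d t.
$$
The sequence $(y_k)$ is bounded and $\lambda_k\to\infty$. Summing over $k$, we get
$$
\|u(T)\|\leq\frac{e^{(A+1)qN(cT)}}{T}\int_0^T\|u(t)\|_E\d t.
$$
The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm-up}}]
Lemma \ref{lem-free} and Proposition \ref{prop-tel} give \eqref{up}. For $T>T_0$ we have $\|u(T)\|\leq\|u(T_0)\|$, and so $K(T)\leq K(T_0)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm-lot}}]
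Corollary \ref{cor-lot} and Proposition \ref{prop-tel} give \eqref{up}. For $T>T_0$, the bound \eqref{growth} gives $K(T)\leq e^{2C_3T}K(T_0)$.
\end{proof}

\begin{remark}\label{rem}
The size of $\psi$ alone does not decide observability, so an assumption like {\bf(A2)} is needed in Theorem \ref{thm-low}. Let
$$
\psi_0(r)=r\log(e+r),\qquad\psi(r)=\big\lfloor\sqrt{\psi_0(r)}\big\rfloor^2.
$$
Both symbols satisfy {\bf(A1)}, both have $I(1)=\infty$, and $\psi(r)/\psi_0(r)\to1$. By Theorem \ref{thm-low}, the equation with symbol $\psi_0$ is not observable from any non-dense set. We claim that the equation with symbol $\psi$ is observable from every thick set, in every time $T$.

Its solutions have the form $u(t)=\sum_{j\geq0}e^{-tj^2}f_j$, where the $f_j$ are orthogonal and $f_j=\pi_{\mu_j}f_j$ with $\psi_0(\mu_j)=(j+1)^2$. In particular $\mu_j=o(j^2)$. By \cite{FR}, the family $(e^{-tj^2})_{j\geq0}$ has a biorthogonal family $(g_j)$ in $L^2(0,T)$ with $\|g_j\|_{L^2(0,T)}\leq e^{o(j^2)}$. Then $f_j=\int_0^Tg_j(t)u(t)\d t$, and \eqref{spec} gives
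$$
\|u(T)\|\leq\sum_{j\geq0}e^{-Tj^2+o(j^2)}\Big(\int_0^T\|u(t)\|_E^2\d t\Big)^{1/2}.
$$
The series converges, which proves the claim.
\end{remark}

\end{document}
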